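\documentclass[12pt,draftclsnofoot,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Approaching the Secrecy Capacity of Wiretap Networks of Type II Requires Exponential Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multicast network with min-cut $n$ can carry $n-\mu$ symbols with perfect secrecy against a wiretapper of $\mu$ edges, but the known codes use very large alphabets. We show that this cannot be avoided, either by nonlinear coding or by giving up a little rate. There are networks with two receivers, solvable over the binary field when secrecy is not required, on which every secure code within a factor $1-\epsilon$ of capacity needs an alphabet of size $2^{\Omega(1/\sqrt\epsilon)}$. With one receiver, size $O(1/\epsilon^2)$ suffices. For linear codes we prove the bound $2^{\Omega(1/\epsilon)}$, which matches the known upper bound. On a related family of networks we determine the rate lost to a small alphabet up to a logarithmic factor. There, a staggered coset code that is linear only over a subfield reaches, with a polynomial alphabet, a rate for which linear codes need an exponential one.
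\end{abstract}

\section{Introduction}
A source multicasts to $t$ receivers over an acyclic network $G=(V,E)$ with unit capacity edges. The min-cut to each receiver is $n$, and a wiretapper reads $\mu$ edges of its choice. Cai and Yeung \cite{CY} proved that the largest rate achievable with perfect secrecy is $n-\mu$. Their codes use a field with more than $\binom{|E|}{\mu}$ elements, whereas about $t$ elements are enough without secrecy \cite{Jaggi}. This paper asks how much of the difference is necessary.

El Rouayheb, Soljanin and Sprintson \cite{ESS} recast the problem as a network version of the wiretap channel of type II \cite{OW}. By designing the network code to fit a coset code at the source, they lowered the sufficient field size to $\binom{|E|-1}{\mu-1}+t$. They left open whether tighter bounds exist and what nonlinear codes can contribute. Guang and Yeung \cite{GY} reduced the sufficient size further by exploiting the topology. Silva and Kschischang \cite{SK} secured every linear network code at once, using packets of $n$ field elements.

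Feldman \emph{et al.} \cite{FMSS} proposed to back off from capacity. They showed that a field of size $|E|^{O(1/\epsilon)}$ suffices if $\epsilon\mu$ symbols are given up. They also showed that a large field may be needed to secure a prescribed linear network code at full rate.

This leaves three ways in which small alphabets might suffice: choosing the network code freely, lowering the rate slightly, and abandoning linearity. We rule out all three together. Our results are as follows.
\begin{enumerate}
\item On certain networks with two receivers and $O(n)$ edges, every secure code of rate at least $(1-\epsilon)(n-\mu)$ has alphabet size $2^{\Omega(1/\sqrt\epsilon)}$. The source encoder and the operations at the nodes are arbitrary. To our knowledge, no bound superpolynomial in $1/\epsilon$ was known for such codes.
\item For linear codes on networks of the same type, the bound is $2^{\Omega(1/\epsilon)}$. This is tight up to the constant in the exponent.
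\item On a simpler family of networks, the first bound is tight up to a logarithmic factor in the exponent. On that family, codes that are not linear over their alphabet can use exponentially smaller alphabets than linear codes.
\end{enumerate}

The converse rests on one observation. Our networks consist of blocks, and the receivers force each block to mix its inputs. The wiretapper then has exponentially many ways of reading all but one symbol of a block. Each of these views misses a symbol. However, perfect secrecy is a system of linear equations on probability distributions, and over a small alphabet the views together span almost every function of the block. For the purpose of testing secrecy, the wiretapper thus gets the last symbol almost for free.

Section~\ref{sec:wtc} recalls the point-to-point problem, and Section~\ref{sec:wtn} gives the network model and our basic example. Section~\ref{sec:all} proves the converse for arbitrary codes. Section~\ref{sec:lin} compares linear and nonlinear codes. Section~\ref{sec:two} reduces the number of receivers to two. Section~\ref{sec:con} relates the results to other schemes, and Section~\ref{sec:conc} lists open problems. Logarithms are to base $2$, and $[\ell]=\{1,\dots,\ell\}$.

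\section{Wiretap Channel II}\label{sec:wtc}
In the model of Ozarow and Wyner \cite{OW}, the source sends a word $Y\in\F_q^n$ and the wiretapper reads $\mu$ of its symbols. A \emph{coset code} is given by a $k\times n$ matrix $\mathcal H$ of rank $k$. To send $S\in\F_q^k$, the source picks $Y$ uniformly among the solutions of $\mathcal HY=S$. Secrecy is perfect exactly when every nonzero vector in the row space of $\mathcal H$ has weight greater than $\mu$.

Reed--Solomon codes give $k=n-\mu$ when $q\ge n$. For a fixed square $q$, algebraic geometry codes \cite{TVZ} give
\[
k\ge n-\mu-\frac{n}{\sqrt q-1}-o(n)
\]
for arbitrarily large $n$. So for $\mu=n/2$, an alphabet of size $O(1/\epsilon^2)$ brings the rate within a factor $1-\epsilon$ of capacity. The same holds on a network with one receiver, since the symbols can be routed along $n$ edge-disjoint paths.

\section{Wiretap Network II}\label{sec:wtn}
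Let $\A$ be any alphabet of size $q\ge2$. The message $S$ is uniform on a set of size $q^k$, where $k$ need not be an integer. A \emph{code} consists of an arbitrary randomized map from $S$ to the word $Y$ on the outgoing edges of the source and, for every other edge, an arbitrary function of the symbols entering its tail. Write $Z_W$ for the symbols on a set $W$ of edges. The code is \emph{secure} if every receiver determines $S$ without error and
\begin{equation}\label{eq:sec}
H(S|Z_W)=H(S)\quad\text{whenever }|W|\le\mu .
\end{equation}
A symbol may be a whole packet of $\log q$ bits, so vector-linear codes are included. We call a code \emph{linear} if $\A=\F_q$, the word $Y$ is an $\F_q$-linear function of $S\in\F_q^k$ and an independent uniform key, and all edge functions are $\F_q$-linear.

Every secure code has $k\le n-\mu$ \cite{CY}. We measure the shortfall in symbols and in bits:
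\[
\delta=n-\mu-k,\qquad \Delta=\delta\log q .
\]

A coset code on top of a linear network code of rate $n$ is secure exactly when no nonzero combination of the rows of $\mathcal H$ lies in the span of $\mu$ coding vectors \cite{ESS,FMSS}. A uniformly random $\mathcal H$ fails this test with probability at most $\binom{|E|}{\mu}q^{-\delta}/(q-1)$. So if the multicast is linearly solvable over $\F_q$, a secure linear code with integer gap $\delta$ exists whenever
\begin{equation}\label{eq:union}
q^{\delta}>\binom{|E|}{\mu}.
\end{equation}

\begin{example}[Star networks]
The network $\mathcal N(\ell,g)$ consists of $g$ identical \emph{blocks}, which share only the source and the receivers. In each block the source has $r=\ell+1$ outgoing edges, carrying a \emph{root} symbol $x_0$ and \emph{leaf} symbols $x_1,\dots,x_\ell$. For each $i\in[\ell]$, a coding node has incoming edges from the heads of $x_0$ and $x_i$, and one outgoing edge, which carries $z_i$. We name these edges by their symbols. There are $\ell+1$ receivers. In every block,
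\begin{itemize}
\item $R_0$ has an edge from the head of each of $x_0,z_1,\dots,z_\ell$;
\item $R_i$, for $i\in[\ell]$, has an edge from the head of each of $x_1,\dots,x_\ell,z_i$.
\end{itemize}
The min-cut to each receiver is $n=gr$. The choice $z_i=x_0+x_i$ multicasts at rate $n$ over every field.
\end{example}

In any code, an unnamed edge carries a function of the named symbol entering its tail. Hence $z_i=\phi_i(x_0,x_i)$ for some function $\phi_i$, which may depend on the block. We give each receiver the $r$ named symbols listed above, which can only help it, and call them its \emph{view} of the block. We write $Y=(Y_1,\dots,Y_g)$, where $Y_j\in\A^r$ is the word sent into block $j$, and $Y_T=(Y_j)_{j\in T}$.

\section{Alphabet Size of Arbitrary Codes}\label{sec:all}
In this section we fix a secure code on $\mathcal N(\ell,g)$ and assume, for an integer $a$, that
\begin{equation}\label{eq:hyp}
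\ell\ge96,\qquad q\le2^{\ell/8},\qquad \mu=ar,\qquad h:=\min\{a,g-a\}\ge2r .
\end{equation}
Put $b=\lfloor h/2r\rfloor$. Then $b\ge h/4r$, $rb\le a/2$ and $a+b\le g$. In numerical estimates we use only $\ell\le r\le3.1\ell$, so that they also apply in Section~\ref{sec:two}.

\subsection{What the Receivers Force}
We use Gibbs' inequality in the following form. If $\nu\ge0$ is positive on the support of $X$, then
\begin{equation}\label{eq:gibbs}
H(X)\le\log\sum_x\nu(x)-\E\log\nu(X).
\end{equation}
A map $\pi:\A^r\to\A^r$ is \emph{triangular} if $\pi_j(y)$ depends only on $y_1,\dots,y_j$. A word $y$ is \emph{simple} for $\pi$ if, for every $j$, each change of $y_j$ alone changes $\pi_j(y)$. A simple word is the only preimage of its image, as one sees by looking at the first coordinate where another word differs from it.

\begin{lemma}\label{lem:tri}
If $\pi$ is triangular and $X$ is any random word, then
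\[
H(\pi(X))\le r\log q-\Pr[X\text{ is not simple}].
\]
\end{lemma}
\begin{IEEEproof}
Give weight $1$ to the images of simple words and weight $2$ to all other images. By \eqref{eq:gibbs}, it suffices to show that the total weight is at most $q^r$. We use induction on $r$, the case $r=0$ being trivial. Consider the images whose first coordinate is $v$. If $v$ has one preimage under $\pi_1$, they weigh at most $q^{r-1}$ by induction. If it has two or more, they weigh at most $2q^{r-1}$. If it has none, there are no such images. The total is therefore at most $q^{r-1}\sum_v|\pi_1^{-1}(v)|=q^r$.
\end{IEEEproof}

The view of $R_0$ is triangular in the order $x_0,x_1,\dots,x_\ell$. The view of $R_i$ is triangular in the order $x_1,\dots,x_\ell,x_0$. So we may speak of a word being simple for a receiver.

For $A\subseteq[\ell]$, consider the following set of $r-1$ edges of a block:
\[
W_A=\{z_i:i\in A\}\cup\{x_i:i\in[\ell]\setminus A\}.
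\]
The \emph{cell} $[x]_A$ of a word $x\in\A^r$ is the set of words that produce the same symbols on $W_A$ as $x$. We call $x$ \emph{regular} for the block if
\begin{enumerate}
\item[(a)] for some $I\subseteq[\ell]$ with $|I|\ge3\ell/4$, any two of the cells $[x]_A$, $A\subseteq I$, meet only in $x$; and
\item[(b)] $\sum_{A\subseteq[\ell]}|[x]_A|\le2^{5\ell/4}$.
\end{enumerate}
The next lemma says that a code with small $\Delta$ sends mostly regular words.

\begin{lemma}\label{lem:reg}
Let $T$ be a set of $a$ blocks and $\bar T$ its complement. Condition on a value $Y_T=y_T$ of positive probability. Then $H(Y_{\bar T}|S)\le\Delta$, and the expected number of blocks $j\in\bar T$ for which $Y_j$ is not regular is at most $6\Delta+2^{1-\ell/8}(g-a)$.
\end{lemma}
\begin{IEEEproof}
All probabilities and entropies are conditional on $y_T$. Since $Y_T$ occupies $\mu$ edges, $S$ is still uniform, and $H(S)=(g-a)r\log q-\Delta$. As $Y_{\bar T}$ determines $S$, we get $H(Y_{\bar T}|S)=H(Y_{\bar T})-H(S)\le\Delta$. Moreover,
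\begin{equation}\label{eq:views}
\sum_{j\in\bar T}H(V_j)\ge(g-a)r\log q-\Delta
\end{equation}
whenever $V_j$ is a fixed receiver's view of block $j$, and also when $V_j=Y_j$.

By Lemma~\ref{lem:tri} and \eqref{eq:views}, for each receiver the expected number of non-simple words in $\bar T$ is at most $\Delta$. Averaging over $R_1,\dots,R_\ell$, the expected number of words that are non-simple for more than $\ell/4$ of these receivers is at most $4\Delta$.

If $x$ is simple for $R_0$, then for each $i$ the symbols $x_0,z_i$ determine $x_i$. Hence
\begin{equation}\label{eq:root}
\text{for every $A$, no other word of $[x]_A$ has the same root symbol as $x$.}
\end{equation}
For such an $x$, let $I$ be the set of $i\in[\ell]$ for which $x$ is simple for $R_i$. Suppose that $x'\in[x]_A\cap[x]_{A'}$ for distinct $A,A'\subseteq I$, and take $i\in A\triangle A'$. Then $x'$ and $x$ agree on both $x_i$ and $z_i$, so they have the same root symbol, and $x'=x$ by \eqref{eq:root}. Thus (a) holds if $|I|\ge3\ell/4$.

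By \eqref{eq:root}, each cell contains at most $q$ words that are simple for $R_0$. For fixed $A$, the sum of $|[x]_A|$ over these words is therefore at most $q^{r+1}$. Let $L$ be the set of words that are simple for $R_0$ and violate (b). Then
\[
|L|\le 2^{\ell}q^{r+1}2^{-5\ell/4}\le2^{-\ell/8}q^r .
\]
Inequality \eqref{eq:gibbs} with $\nu=1+\one_L$ gives $H(Y_j)\le r\log q+2^{1-\ell/8}-\Pr[Y_j\in L]$. By \eqref{eq:views}, the expected number of $j\in\bar T$ with $Y_j\in L$ is at most $\Delta+2^{1-\ell/8}(g-a)$. Adding the three expectations proves the lemma.
\end{IEEEproof}

\subsection{What the Wiretapper Can Test}
Put $\lambda=2^{-\ell/8}$. In each block, let $w(x)=1$ for regular words and $w(x)=\lambda$ for the others. Equip the real functions on $\A^r$ with the inner product
\[
\langle f,f'\rangle=\sum_xw(x)f(x)f'(x).
\]
Let $U$ be the space of functions whose plain sum over every cell $[x]_A$ is zero, and let $\Pi$ be the orthogonal projection onto $U$. The functions in $U$ are the differences of distributions that none of the sets $W_A$ can detect, together with their multiples. They cannot be concentrated on few words.

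\begin{lemma}\label{lem:unc}
Every nonnegative function $P$ on $\A^r$ satisfies $\|\Pi P\|^2\le\lambda\bigl(\sum_xP(x)\bigr)^2$.
\end{lemma}
\begin{IEEEproof}
By the triangle inequality, it suffices to show that $\|\Pi\one_x\|^2\le\lambda$ for each word $x$. If $x$ is not regular, then already $\|\one_x\|^2=\lambda$. If $x$ is regular, take $I$ as in (a) and write
\[
2^{-|I|}\sum_{A\subseteq I}\one_{[x]_A}=\one_x+e .
\]
By (a), $e$ takes only the values $0$ and $2^{-|I|}$. By (b), $\sum_ye(y)^2\le2^{-3\ell/2}\,2^{5\ell/4}=\lambda^2$. For $f\in U$ we have $f(x)=-\sum_ye(y)f(y)$, and so
\[
\langle\one_x,f\rangle^2=f(x)^2\le\|f\|^2\sum_y\frac{e(y)^2}{w(y)}\le\lambda\|f\|^2 .
\]
Taking $f=\Pi\one_x$ finishes the proof.
\end{IEEEproof}

For a set $T$ of blocks, we weight $y_T$ by the product $w(y_T)$ of its block weights and use the corresponding inner product. Let $\Pi_i$ be the projection of block $i$, acting on that coordinate. These are commuting orthogonal projections. Let $P_s^T$ be the distribution of $Y_T$ given $S=s$, let $Q^T=\E_sP_s^T$, and define
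\[
F(T)=\E_s\|P_s^T\|^2=\E_s\sum_{y_T}w(y_T)P_s^T(y_T)^2 .
\]
Since $w\le1$, we always have $F(T\setminus\{i\})\ge F(T)$. If $T$ is only slightly too large to be tapped in full, much more is true.

\begin{lemma}\label{lem:drop}
Let $|T|=a+j$, where $\delta+1\le rj\le|T|/2$. Then some $i\in T$ satisfies
\[
F(T\setminus\{i\})\ge F(T)/(4\lambda).
\]
\end{lemma}
\begin{IEEEproof}
Put $f_s=P_s^T-Q^T$. A value $y_T$ extends to $q^{r(g-a-j)}$ source words, and each of them is possible for at most one message. So the fraction of messages with $P_s^T(y_T)>0$ is at most $q^{\delta-rj}\le1/2$. By the Cauchy--Schwarz inequality, $Q^T(y_T)^2\le\frac12\E_sP_s^T(y_T)^2$. Hence
\begin{equation}\label{eq:var}
\E_s\|f_s\|^2=F(T)-\|Q^T\|^2\ge F(T)/2 .
\end{equation}

Let $B\subseteq T$ with $|B|\ge rj$. The wiretapper can read a set $W_{A_i}$ in each block $i\in B$, together with all source edges of the blocks in $T\setminus B$, because this takes $r|T|-|B|\le\mu$ edges. By \eqref{eq:sec}, $f_s$ sums to zero over every product of cells in the blocks of $B$ and single words in the blocks of $T\setminus B$. The range of $1-\Pi_i$ is spanned by the functions $\one_{[x]_A}/w$. It follows that
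\[
\prod_{i\in B}(1-\Pi_i)\,f_s=0\qquad\text{whenever }|B|\ge rj .
\]
Now $f_s$ is the orthogonal sum, over $B\subseteq T$, of the components
\[
f_{s,B}=\prod_{i\in B}(1-\Pi_i)\prod_{i\in T\setminus B}\Pi_i\,f_s ,
\]
and only those with $|B|<rj\le|T|/2$ can be nonzero. Therefore
\begin{equation}\label{eq:plotkin}
\sum_{i\in T}\|\Pi_if_s\|^2=\sum_B(|T|-|B|)\|f_{s,B}\|^2\ge\frac{|T|}2\|f_s\|^2 .
\end{equation}

On the other hand, a variance is at most the second moment. Applying Lemma~\ref{lem:unc} for each fixed value of $y_{T\setminus\{i\}}$, we get
\[
\E_s\|\Pi_if_s\|^2\le\E_s\|\Pi_iP_s^T\|^2\le\lambda F(T\setminus\{i\}).
\]
Together with \eqref{eq:var} and \eqref{eq:plotkin}, this gives $\lambda\sum_{i\in T}F(T\setminus\{i\})\ge|T|F(T)/4$.
\end{IEEEproof}

\subsection{The Converse}
Lemma~\ref{lem:drop} shows that $F$ must fall quickly as $T$ grows past $a$ blocks. Lemma~\ref{lem:reg} shows that it cannot do so when $\Delta$ is small. This yields our main result.

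\begin{theorem}\label{th:all}
Under \eqref{eq:hyp}, every secure code on $\mathcal N(\ell,g)$ loses $\Delta\ge h/200$ bits.
\end{theorem}
\begin{IEEEproof}
Suppose that $\Delta<h/200$. For $0\le j\le b$, let $\Psi(j)$ be the maximum of $F(T)$ over $|T|=a+j$. Then $\Psi(j-1)\ge\Psi(j)>0$.

Every $j\in[b]$ satisfies $rj\le a/2$. If it violates $\delta+1\le rj$, then
\[
rj/2\le rj-1<\delta\le\Delta<4rb/200,
\]
so $j<b/4$. Lemma~\ref{lem:drop} thus applies to at least $3b/4$ values of $j$, and
\begin{equation}\label{eq:down}
\Psi(0)\ge(4\lambda)^{-3b/4}\,\Psi(b).
\end{equation}

Next, take $T$ with $|T|=a$ and $F(T)=\Psi(0)$. By secrecy, $P_s^T=Q^T$ for all $s$. For $B\subseteq\bar T$, let $P(\cdot\,|s,y_T)$ be the conditional distribution of $Y_B$. Then
\[
F(T\cup B)=\sum_{y_T}w(y_T)Q^T(y_T)^2\;\E\bigl[w(Y_B)\,P(Y_B|S,y_T)\,\big|\,Y_T=y_T\bigr].
\]
Choose $B$ uniformly among the $b$-subsets of $\bar T$, and apply Lemma~\ref{lem:reg} for each $y_T$. The expected value of $\log P(Y_B|S,y_T)$ is at least $-\Delta$. The expected fraction of blocks in $B$ whose word is not regular is at most $6/200+2^{-11}<1/8$, so the expected value of $\log w(Y_B)$ is at least $(b/8)\log\lambda$. Jensen's inequality gives
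\begin{equation}\label{eq:up}
\Psi(b)\ge\E_BF(T\cup B)\ge2^{-\Delta}\lambda^{b/8}\,\Psi(0).
\end{equation}
Combining \eqref{eq:down} and \eqref{eq:up},
\[
\Delta\ge\frac{3b}4\Bigl(\frac\ell8-2\Bigr)-\frac{b\ell}{64}\ge\frac{b\ell}{16}\ge\frac{h\ell}{64r}>\frac h{200},
\]
a contradiction.
\end{IEEEproof}

\section{Linear and Nonlinear Codes}\label{sec:lin}
Theorem~\ref{th:all} charges every code a constant number of bits per block. We now show that this is nearly achievable, and that linear codes must instead pay a constant fraction of a symbol per block.

\subsection{A Staggered Coset Code}
Let $p\ge n$ be a prime power and $\A=\F_p^m$, so that a symbol has $m$ components. The network computes $z_i=x_0+x_i$ componentwise. The source groups the components of $Y$ into $m$ disjoint words. Word $j$ consists of component $j$ of all the leaves and, if $j\ge2$, component $j-1$ of all the roots. Component $m$ of the roots belongs to no word.

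Word $1$ has length $n-g$, and the others have length $n$. For each word, take a matrix whose rows generate a Reed--Solomon code of that length with minimum distance $\mu+1$. If $n-g\le\mu$, take the empty matrix for word $1$. The message is the list of the $m$ syndromes, and $Y$ is uniform given the message.

\begin{theorem}\label{th:stag}
For every $\mu<n$, $m\ge1$ and prime power $p\ge n$, this code is secure on $\mathcal N(\ell,g)$. It has $q=p^m$ and loses $\Delta\le g\log p$ bits.
\end{theorem}
\begin{IEEEproof}
The message has at least $m(n-\mu)-g$ components, and every receiver recovers $Y$. Both $S$ and $Z_W$ are $\F_p$-linear functions of the uniform word $Y$. So it suffices to show that no nonzero linear form in $S$ equals a linear form in $Z_W$.

Suppose one does. Let $\xi^{(j)}\in\F_p^n$ be its vector of coefficients on component $j$ of $Y$. This vector lies in the span of the coding vectors of $W$. Let $\eta^{(j)}$ be the vector of coefficients on word $j$, and take the least $j$ with $\eta^{(j)}\ne0$. As a nonzero Reed--Solomon codeword, $\eta^{(j)}$ has weight greater than $\mu$.

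Consider a block in which $W$ has $\omega$ edges. Suppose that they involve $d$ distinct leaves, where an edge involves leaf $i$ if it carries $x_i$ or $z_i$. The leaf entries of $\eta^{(j)}$ are those of $\xi^{(j)}$, so at most $d$ of them are nonzero in this block. If $j\ge2$, the root entry of $\eta^{(j)}$ is that of $\xi^{(j-1)}$, whose leaf entries vanish because $\eta^{(j-1)}=0$. If $\omega=d$, the edges involve one leaf each and these leaves are distinct. A combination of their coding vectors with vanishing leaf entries is then zero, so the root entry vanishes too.

In every case $\eta^{(j)}$ has weight at most $\omega$ in the block. Its total weight is at most $\mu$, a contradiction.
\end{IEEEproof}

\subsection{Linear Codes}
For $m=1$, Theorem~\ref{th:stag} gives a linear code that loses at most $g$ symbols. When $\mu=n/2$, this is optimal up to a constant factor.

\begin{theorem}\label{th:lin}
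Under \eqref{eq:hyp}, every secure linear code on $\mathcal N(\ell,g)$ loses $\delta\ge h/50$ symbols.
\end{theorem}
\begin{IEEEproof}
Suppose that $\delta<h/50$. There is a matrix $\mathcal H$ of rank $k$ with $S=\mathcal HY$ for all transmitted words. Let $C$ be its row space. By secrecy, no nonzero $\xi\in C$ lies in the span of $\mu$ coding vectors.

\emph{Most blocks are sound.} If a receiver's view of a block is a singular linear map, its entropy is at most $(r-1)\log q$. By \eqref{eq:views}, at most $\delta$ blocks outside any set of $a$ blocks are singular for that receiver. Since $\delta<g-a$, at most $\delta$ blocks are singular for it in total. Call a block \emph{sound} if it is nonsingular for $R_0$ and for at least $3\ell/4$ of the other receivers. All but at most $5\delta$ blocks are sound.

In a sound block, $z_i=\alpha_ix_0+\beta_ix_i$ with every $\beta_i\ne0$, and $\gamma_i=\alpha_i/\beta_i$ is nonzero for at least $3\ell/4$ indices. The coding vectors of $W_A$ span the hyperplane
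\begin{equation}\label{eq:plane}
\xi_0=\sum_{i\in A}\gamma_i\xi_i ,
\end{equation}
where $\xi_0,\dots,\xi_\ell$ are the coordinates of the block.

\emph{Choosing the blocks.} Let $C_T$ be the subspace of $C$ supported on the blocks in $T$. Start with any $T$ of size $a+b$, for which $\dim C_T\ge rb-\delta$. While $|T|>a$ and the projection of $C_T$ onto some block of $T$ has codimension at least $\ell/4$, delete that block. A deletion lowers the dimension by at most $r-\ell/4$. So at all times
\[
\dim C_T\ge b\ell/4-\delta>0 ,
\]
because $b\ell/4\ge h\ell/16r>h/50$. If the process reaches $|T|=a$, a nonzero vector of $C_T$ lies in the span of $\mu$ source edges, which is impossible. It therefore stops with all projections of codimension less than $\ell/4$.

\emph{Saving edges.} Let $\xi$ be uniform in $C_T$. Say that a sound block of $T$ is \emph{covered} if \eqref{eq:plane} holds there for some $A$. If the form $\xi_0$ vanishes on $C_T$, the block is always covered, with $A=\emptyset$. Otherwise, by the codimension bound, there is a set $I$ of at least $\ell/2$ indices with $\gamma_i\ne0$ such that $\xi_0$ and the $\xi_i$, $i\in I$, are linearly independent forms on $C_T$. The events \eqref{eq:plane} for $A\subseteq I$ are then pairwise independent, each of probability $1/q$. By Chebyshev's inequality, the block is uncovered with probability at most $q2^{-\ell/2}<1/10$.

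At least $0.9|T|$ blocks of $T$ are sound, so the expected number of covered blocks is at least $0.81|T|$. Since $\Pr[\xi=0]\le1/2$, some nonzero $\xi$ has at least $|T|/2$ covered blocks. Tap a suitable $W_A$ in each of them and all source edges in the other blocks of $T$. This takes at most $r(a+b)-a/2\le\mu$ edges, and their coding vectors span $\xi$. This is a contradiction.
\end{IEEEproof}

Theorems~\ref{th:all}--\ref{th:lin} together describe the cost of a small alphabet on star networks.

\begin{corollary}\label{cor:tight}
Let $\ell\ge96$, let $g\ge4r$ be even, and let $\mu=n/2$. Let $p$ be the power of two with $n\le p<2n$, and let $q=p^m\le2^{\ell/8}$. On $\mathcal N(\ell,g)$, the best secure code loses between $g/400$ and $g\log(2n)$ \emph{bits}. The best secure linear code loses between $g/100$ and $g$ \emph{symbols}.
\end{corollary}

\begin{corollary}\label{cor:sep}
Let $\ell\ge96$, $g=4r$ and $\mu=n/2$, so that $n=4r^2$. On $\mathcal N(\ell,g)$, the rate $n-\mu-g/101$ is achieved by a secure code with $q=n^{O(1)}$. Every secure linear code of at least this rate has $q=2^{\Omega(\sqrt n)}$.
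\end{corollary}
\begin{IEEEproof}
Use Theorem~\ref{th:stag} with $m=101$ and $p<2n$. Since $g/101<h/50$, Theorem~\ref{th:lin} forces $q>2^{\ell/8}$ for linear codes.
\end{IEEEproof}

\section{Networks with Two Receivers}\label{sec:two}
Star networks have $\ell+1$ receivers. We now replace the root by a chain that two receivers can keep intact.

\begin{example}[Chain networks]
The network $\mathcal N_2(\ell,g)$ again has $g$ blocks. In each block the source has $r=3\ell+1$ outgoing edges, carrying a root symbol $u_0$ and symbols $u_i,v_i,x_i$ for $i\in[\ell]$. For each $i$ there are three coding edges, attached as in Example~1:
\[
c_i\ \text{ with inputs }u_i,v_i;\qquad d_i\ \text{ with inputs }c_i,u_{i-1};\qquad z_i\ \text{ with inputs }c_i,x_i .
\]
Receiver $R_0$ sees $u_0$ and all $v_i,d_i,z_i$. Receiver $R_1$ sees $u_\ell$ and all $x_i,z_i,d_i$. If each coding edge carries the sum of its inputs, both receivers recover the source word over every field. The min-cut is $n=gr$, and $|E|=g(18\ell+3)\le6n$.
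\end{example}

\begin{theorem}\label{th:two}
Under \eqref{eq:hyp} with $r=3\ell+1$, every secure code on $\mathcal N_2(\ell,g)$ has $\Delta\ge h/200$, and every secure linear code has $\delta\ge h/50$.
\end{theorem}
\begin{IEEEproof}
Define cells and regular words as before, using the sets of $r-1$ edges
\[
W_A=\{v_i,d_i:i\in[\ell]\}\cup\{z_i:i\in A\}\cup\{x_i:i\in[\ell]\setminus A\}.
\]
The earlier proofs use the structure of a block only through the triangularity of the views, \eqref{eq:root}, property (a), and \eqref{eq:plane}. We check these in turn.

The view of $R_0$ is triangular in the variables $u_0$, followed by $v_i,u_i,x_i$ for $i=1,\dots,\ell$. The corresponding outputs are $u_0$, followed by $v_i,d_i,z_i$. The view of $R_1$ is triangular in the $r$ variables $u_\ell$, followed by $x_i,c_i,u_{i-1}$ for $i=\ell,\dots,1$, where each $c_i$ is treated as a free variable. The corresponding outputs are $u_\ell$, followed by $x_i,z_i,d_i$. Lemma~\ref{lem:tri} applies to both views. So in Lemma~\ref{lem:reg}, the expected number of words that are non-simple for some receiver is at most $2\Delta$.

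Let $x$ be simple for $R_0$, and let $x'\in[x]_A$ have the same $u_0$. Suppose that the two words agree on $u_{i-1}$. They agree on $v_i$ and $d_i$, and hence on $u_i$. They agree on $x_i$ or on $z_i$, and hence on $x_i$. Induction on $i$ gives $x'=x$, which is \eqref{eq:root}.

Let $x$ also be simple for $R_1$, and let $x'\in[x]_A\cap[x]_{A'}$ with $i\in A\triangle A'$. The two words agree on $x_i$ and $z_i$, and hence on $c_i$. They agree on $d_i$, and hence on $u_{i-1}$. If $i>1$, they agree on $v_{i-1}$, and hence on $c_{i-1}$. Continuing down the chain, they agree on $u_0$, so $x'=x$ by \eqref{eq:root}. Thus (a) holds with $I=[\ell]$. Lemma~\ref{lem:reg} follows as before, and the rest of Section~\ref{sec:all} is unchanged.

For a linear code, call a block sound if both triangular maps are nonsingular. All but at most $2\delta$ blocks are sound, and in a sound block every word is simple for both receivers. By \eqref{eq:root}, the cell $[0]_A$ is a line, spanned by a word $y_A$ with $u_0=1$. The equations on the $v_i$ and $d_i$ do not depend on $A$ and fix all the $u_i$, and the remaining equations fix each $x_i$ separately. So $y_A$ is obtained from $y_\emptyset$ by subtracting a constant $\gamma_i$ from $x_i$ for each $i\in A$. By (a), every $\gamma_i$ is nonzero.

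The coding vectors of $W_A$ span the hyperplane $\xi\cdot y_A=0$. This is \eqref{eq:plane}, with $\xi_0=\xi\cdot y_\emptyset$ and $\xi_i$ the coordinate of $x_i$. These $\ell+1$ forms are linearly independent, because $y_\emptyset$ has $u_0=1$. The proof of Theorem~\ref{th:lin} now applies.
\end{IEEEproof}

\begin{corollary}\label{cor:eps}
Let $\epsilon>0$ be sufficiently small. Consider secure codes of rate at least $(1-\epsilon)(n-\mu)$, with $\mu=n/2$.
\begin{enumerate}
\item There are two-receiver networks with $|E|\le6n$ and arbitrarily large $n$ on which every such code has $\log q\ge1/(80\sqrt\epsilon)$.
\item There are two-receiver networks with $|E|\le6n$ and arbitrarily large $n$ on which every such linear code has $\log q\ge1/(1300\epsilon)$.
\end{enumerate}
All these networks are solvable at rate $n$ over $\F_2$ without secrecy, and they admit such linear codes with $\log q=O(1/\epsilon)$.
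\end{corollary}
\begin{IEEEproof}
Take $\mathcal N_2(\ell,g)$ with even $g\ge4r$. Then $h=g/2$ and $\delta\le\epsilon hr\le3.1\epsilon h\ell$. Suppose that $q\le2^{\ell/8}$. Theorem~\ref{th:two} gives $\epsilon\ge1/(78\ell^2)$ for arbitrary codes and $\epsilon\ge1/(155\ell)$ for linear codes. The first inequality fails for $\ell=\lfloor1/(9\sqrt\epsilon)\rfloor$, and the second fails for $\ell=\lfloor1/(160\epsilon)\rfloor$. With these choices we must have $\log q>\ell/8$, which gives the two bounds. The last claim follows from \eqref{eq:union} with $\delta=\lfloor\epsilon n/2\rfloor$, $n\ge2/\epsilon$ and $\binom{|E|}{\mu}\le2^{6n}$.
\end{IEEEproof}

Taking $g=4r$ and $\Delta=0$ in Theorem~\ref{th:two} also shows that achieving the capacity exactly can require $q=2^{\Omega(\sqrt n)}$ with two receivers, whatever the code.

\section{Connections with Other Schemes}\label{sec:con}

\subsection{Secret Sharing and Maximally Recoverable Codes}
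The closest converse we know for arbitrary schemes is due to Bogdanov, Guo and Komargodski \cite{BGK}. They use Fourier analysis to bound the share alphabet of ramp secret sharing by a quantity inversely proportional to the relative threshold gap. Inequality \eqref{eq:plotkin} is in the same spirit, and both resemble Delsarte's form of the Plotkin bound \cite{Del}. The additional ingredients here are a projection built from an unknown nonlinear network code and the weights that control the words on which that code degenerates.

The last step of Theorem~\ref{th:lin} adapts the random hyperplane argument of Gopi, Guruswami and Yekhanin \cite{GGY} for maximally recoverable codes. An exponential alphabet near capacity has a parallel in list decoding, where it was proved by Alrabiah, Guruswami and Li \cite{AGL}.

\subsection{Rank-Metric Constructions}
The code of Theorem~\ref{th:stag} is nonlinear in the same sense as that of \cite{SK}: it is linear over $\F_p$, but need not be linear over $\F_q$. Its staggering is a variant of Roth's placement of MDS codes on the diagonals of an array \cite{Roth}. In multicast without secrecy, vector codes can also beat linear ones \cite{EW}. There the gain in alphabet size is at most polynomial in the size of the network, because about $t$ field elements always suffice. Corollary~\ref{cor:sep} shows that with secrecy the gain can be exponential in a power of the network size.

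Linearized Reed--Solomon codes \cite{MK} achieve rate $n-\mu$ over $\F_{p^r}$ whenever $p>g$ and the network acts $\F_p$-linearly on $g$ separate blocks of size $r$. Use them when $r\le1/\sqrt\epsilon$, and otherwise use Theorem~\ref{th:stag} with $m=\lceil2/(\epsilon r)\rceil$. For $\mu=n/2$, this comes within a factor $1-\epsilon$ of capacity on every star network with $\log q=O(\epsilon^{-1/2}\log n)$. Theorem~\ref{th:all} gives the lower bound $\Omega(\epsilon^{-1/2})$ already for $n=O(1/\epsilon)$. So the exponent $1/2$ is the right one for this family.

\subsection{Statistical Secrecy}
Cheraghchi, Didier and Shokrollahi \cite{CDS} approach the rate $n-\mu$ on top of any linear multicast code, with no further demand on the field, by allowing a small statistical leakage. Our networks have binary multicast codes. The exponential alphabet is therefore the price of making secrecy perfect.

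\section{Conclusion}\label{sec:conc}
We addressed two questions of \cite{ESS}: how small the alphabet of a secure network code can be, and what nonlinearity offers. With two receivers, approaching the capacity already requires an exponential alphabet, for every code. For linear codes the random construction of \cite{FMSS} has the optimal dependence on the gap to capacity. Leaving linearity can shrink the alphabet exponentially on a given network, but it cannot remove the exponential cost in the worst case.

Two questions remain. For arbitrary codes on networks with $O(n)$ edges that are solvable over $\F_2$, the worst-case packet length lies between $\Omega(1/\sqrt\epsilon)$ and $O(1/\epsilon)$, and we have not closed this gap. Star networks with $n$ polynomial in $1/\epsilon$ cannot close it. Also, our converse uses the standard model, with error-free decoding and randomness only at the source. We do not know whether it holds with a small probability of error or with randomized intermediate nodes.

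\end{document}
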